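\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\tilde H}
\newcommand{\tK}{\tilde K}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\qstat}{qstat}
\DeclareMathOperator{\tstat}{tstat}
\DeclareMathOperator{\gap}{gap}

\title[Tableau Statistics for Macdonald Polynomials]
{Tableau Statistics for Macdonald Polynomials with Separated Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define two statistics on tableaux by repeated Schensted insertion. We prove that they give the $q,t$-Kostka polynomial $\tK_{\la,\mu}(q,t)$ modulo $q^{g+1}$, for every $\la$, whenever consecutive parts of $\mu$ differ by at least $g$. The number and size of the parts are unrestricted. The result follows from an exact Schur expansion for a family of LLT polynomials. We also show that the operator which adds a row to $\mu$ can fail to be Schur positive at the next power of $q$.
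\end{abstract}

\maketitle

\section{Introduction}

The $q,t$-Kostka polynomials are the coefficients in the Schur expansion
$$\tH_\mu[X;q,t]=\sum_\la \tK_{\la,\mu}(q,t)\,s_\la$$
of the modified Macdonald polynomial. Haiman \cite{Hai} proved that they lie in $\mathbb N[q,t]$. Macdonald \cite[VI.8]{Mac} asked for two statistics on the standard Young tableaux of shape $\la$ whose joint generating function is $\tK_{\la,\mu}(q,t)$. When $\mu$ has one row, the answer is the major index. With Macdonald's question in mind, Haglund and Stevens \cite{HS} extended Foata's map \cite{Foa} to tableaux and obtained an inversion statistic $\Inv$ with the same distribution. They also asked whether their ideas could be tied to semistandard tableaux and to the inversions which define LLT polynomials.

For general $\mu$, the constant term in $q$ is given by the cocharge statistic of Lascoux and Sch\"utzenberger \cite{LS}. The rules in the literature which keep both variables require a thin shape. They cover hooks \cite{Ste}, shapes $\mu$ with two rows or two columns \cite{Fis,LM,HHL}, shapes close to these \cite{Zab,Rob}, and shapes $\mu$ with three columns, where Blasiak \cite{Bla} proved a conjecture of Haglund \cite{Hag}. Butler's conjecture has recently been proved \cite{GKX}, and the $q,t$-symmetry of $\tH_\mu$ now has bijective proofs \cite{Haw,Loe}. These results do not supply tableau statistics.

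In this article we leave $\la$ and the number of rows and columns of $\mu$ unrestricted, and assume instead that the parts of $\mu$ are separated. If consecutive parts differ by at least $g$, we show that two explicit statistics give the coefficients of $q^0,q^1,\dots,q^g$ in $\tK_{\la,\mu}(q,t)$, as polynomials in $t$. For example, we obtain all terms up to $q^{10}$ for $\mu=(50,40,30,20,10)$ and every $\la\vdash150$. For fixed $d$ and $\ell$, the rule gives the coefficient of $q^d$ for a proportion of the partitions of $n$ into $\ell$ parts which tends to $1$ as $n$ grows.

This falls short of a full answer to Macdonald's question. Our rule misses some terms of higher degree in $q$, and if $\mu$ has a repeated part larger than $1$, the congruence only determines the constant term. We show that the loss is not caused by our choice of statistics: the operator which adds one row to $\mu$ acquires a negative coefficient exactly where our rule stops.

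Section \ref{background} collects what we need about tableaux, fillings and crystal operators. Section \ref{statistics} defines the statistics and states the main theorem, which is proved in Section \ref{proof}. Section \ref{extensions} gives the dual forms of the rule and the negative coefficient.

\section{Definitions and Background}\label{background}

We draw tableaux with the longest row at the bottom. Let $SSYT(\la,\alpha)$ be the set of semistandard tableaux of shape $\la$ and content $\alpha$. The row word of a tableau lists its rows from top to bottom, each from left to right. We write $P(w)$ for the Schensted insertion tableau of a word $w$. We set $[k]=\{1,\dots,k\}$, and let $\chi(L)$ be $1$ or $0$ according as the statement $L$ is true or false. Symmetric functions are taken in the variables $x_1,\dots,x_N$.

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition, and put $\mu_{\ell+1}=0$. A \emph{filling} $\sigma$ assigns an element of $[N]$ to each cell of the diagram whose bottom-justified \emph{columns} have heights $\mu_1,\dots,\mu_\ell$, from left to right. Let $D_i\subseteq[\mu_i-1]$ be the set of $j$ such that the $j$th entry from the top of column $i$ is larger than the entry below it. We write $\Des(\sigma)=(D_1,\dots,D_\ell)$. For any such sequence $D$, let $\maj(D)$ be the sum of all the elements of all the $D_i$.

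Suppose that the cell $u$ lies to the left of the cell $v$ in the same row. Let $w$ be the cell below $u$, with $\sigma(w)=\infty$ if $u$ is in the bottom row. Then $\inv(\sigma)$ is the sum, over all such pairs $u,v$, of
\begin{equation}\label{triple}
\chi(\sigma(u)>\sigma(v))+\chi(\sigma(v)>\sigma(w))-\chi(\sigma(u)>\sigma(w)).
\end{equation}
Put
$$F_{\mu,D}=\sum_{\Des(\sigma)=D}t^{\inv(\sigma)}x^\sigma .$$

\begin{theorem}\cite{HHL}\label{hhl}
Each $F_{\mu,D}$ is a power of $t$ times an LLT polynomial, and is symmetric in the $x_i$. Moreover
$$\tH_\mu[X;q,t]=\sum_D q^{\maj(D)}F_{\mu,D}.$$
\end{theorem}

This is the formula of \cite{HHL} for the conjugate partition $\mu'$, combined with the identity $\tH_\mu[X;q,t]=\tH_{\mu'}[X;t,q]$.

Next we recall the crystal operators. Whenever they are used we assume $N\geq3$, and we regard the letters $1,\dots,N$ as residues modulo $N$. For a composition $\alpha$, let $B(\alpha)$ be the set of words made of consecutive weakly decreasing \emph{factors} of lengths $\alpha_1,\alpha_2,\dots$. Each factor may be viewed as a multiset.

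Let $b\in B(\alpha)$ and $i\in\mathbb Z/N$. List the letters $i$ and $i+1$ of $b$ factor by factor, placing the letters $i+1$ first within each factor. Match letters $i$ with later letters $i+1$ as left and right parentheses. The unmatched letters form a word
$$(i+1)^{\eps_i(b)}\,i^{\varphi_i(b)}.$$
If $\eps_i(b)>0$, then $e_ib$ is obtained by changing the last unmatched $i+1$ to $i$ and sorting its factor. Thus $e_0$ changes a $1$ to an $N$. If $b=yz$ is cut between two factors, then
\begin{equation}\label{tensor}
\eps_i(yz)=\eps_i(y)+\max(0,\eps_i(z)-\varphi_i(y)).
\end{equation}
Also $e_i(yz)=y\,e_i(z)$ if $\eps_i(z)>\varphi_i(y)$, and $e_i(yz)=e_i(y)\,z$ otherwise. Let $\rho$ subtract $1$ from every letter, modulo $N$, and sort each factor. Then $\rho e_i=e_{i-1}\rho$ and $\eps_{i-1}(\rho b)=\eps_i(b)$.

We call $e_1,\dots,e_{N-1}$ \emph{classical}. They require no sorting, and do not depend on how the word is cut into factors. A \emph{component} of $B(\alpha)$ is a connected component under the classical operators. A \emph{lattice word} is a word with $\eps_i=0$ for $1\le i<N$. We write $\Asc(b)=\{j:b_j<b_{j+1}\}$. Let $r_c(b)$ be the weakly increasing word which contains $k$ once for each occurrence of $c$ in the $k$th factor, and set
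$$Q(b)=P\bigl(r_N(b)\cdots r_2(b)\,r_1(b)\bigr).$$
The following facts are standard; see \cite{BS}.

\begin{theorem}\label{crystal}
\
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item Let $I\subseteq[N-1]$. All maximal sequences of operators $e_i$, $i\in I$, applied to a given word end at the same word.
\item Each component contains exactly one lattice word. If that word has content $\la$, the sum of $x^b$ over the component is $s_\la$.
\item $Q$ and $\Asc$ are constant on components.
\item $Q$ is a bijection from the lattice words of content $\la$ in $B(\alpha)$ to $SSYT(\la,\alpha)$. For a lattice word $b$, row $c$ of $Q(b)$ is $r_c(b)$.
\end{enumerate}
\end{theorem}

\section{Two Statistics on Tableaux}\label{statistics}

Let $g_i=\mu_i-\mu_{i+1}$, and define
$$\alpha(\mu)=(1^{g_1},\mu_2,1^{g_2},\mu_3,\dots,1^{g_{\ell-1}},\mu_\ell,1^{g_\ell}).$$
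So each part $\mu_i$ is split into $g_i$ ones followed by $\mu_{i+1}$. Standardization identifies $SSYT(\la,\alpha(\mu))$ with a set of standard Young tableaux of shape $\la$.

\begin{definition}\label{flat}
Suppose $\ell\geq2$, and put $g=g_1$, $m=\mu_2$ and $\nu=(\mu_2,\dots,\mu_\ell)$. Let $T$ be a semistandard tableau of content $\alpha(\mu)$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item Let $D_1(T)$ be the set of $j\in[g]$ such that some $j+1$ lies in a higher row of $T$ than $j$.
\item Delete the letters $1,\dots,g$ from the row word of $T$, and let $S$ be the insertion tableau of what remains.
\item Write the row word of $S$ as $v\,(g+1)^m\,u$, where $(g+1)^mu$ is the bottom row. Let $c(T)$ be the length of $v$.
\item Let $T^\flat$ be $P(uv)$, with $g+1$ subtracted from every entry.
\end{enumerate}
\end{definition}

The tableau $T^\flat$ has content $\alpha(\nu)$, so the construction can be repeated. Steps (iii) and (iv) are a form of the catabolism of Lascoux \cite{Las}; see also \cite{SW,BMP}.

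\begin{definition}
If $\ell=1$, let $\Des_\mu(T)$ be the usual descent set of the standard tableau $T$, and let $\tstat_\mu(T)=0$. If $\ell\geq2$, let
$$\Des_\mu(T)=\bigl(D_1(T),\Des_\nu(T^\flat)\bigr),\qquad
\tstat_\mu(T)=c(T)+\tstat_\nu(T^\flat).$$
In both cases let $\qstat_\mu(T)=\maj(\Des_\mu(T))$.
\end{definition}

Note that the descents belonging to each part of $\mu$ are read from the tableau current at that stage, and not from $T$. For example, let $\mu=(7,4,2)$, so that $\alpha(\mu)=(1,1,1,4,1,1,2,1,1)$. Take
$$T=\begin{array}{cccccccc}8\\2&7&7&9\\1&3&4&4&4&4&5&6\end{array},
\qquad
S=\begin{array}{cccccc}8\\7&7&9\\4&4&4&4&5&6\end{array}.$$
Here $D_1(T)=\{1\}$, $v=8779$ and $u=56$. Continuing, we find
$$T^\flat=\begin{array}{ccccc}4\\1&2&3&3&5\end{array},\qquad
T^{\flat\flat}=\begin{array}{c}2\\1\end{array},$$
with $D_1(T^\flat)=\emptyset$ and $c(T^\flat)=1$. Hence $\Des_\mu(T)=(\{1\},\emptyset,\{1\})$, $\qstat_\mu(T)=2$ and $\tstat_\mu(T)=5$.

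Call $D=(D_1,\dots,D_\ell)$ \emph{free} if $D_i\subseteq[g_i]$ for all $i$. In a filling, this says that no descent occurs at a cell which has another cell to its right. Our main result is the following.

\begin{theorem}\label{main}
For every partition $\mu$ and every free $D$,
$$F_{\mu,D}=\sum_\la s_\la\sum_{\substack{T\in SSYT(\la,\alpha(\mu))\\ \Des_\mu(T)=D}}t^{\tstat_\mu(T)}.$$
\end{theorem}

Let $\gap(\mu)$ be the least $g_i$ among the indices $i$ with $\mu_{i+1}\geq2$. If there is no such index, then $\mu$ is a hook, and we put $\gap(\mu)=\infty$.

\begin{corollary}\label{kostka}
For all partitions $\la,\mu$ of $n$,
$$\tK_{\la,\mu}(q,t)\equiv\sum_{T\in SSYT(\la,\alpha(\mu))}q^{\qstat_\mu(T)}t^{\tstat_\mu(T)}
\pmod{q^{\gap(\mu)+1}},$$
with equality if $\mu$ is a hook.
\end{corollary}

\begin{proof}
If $D$ is not free, some $D_i$ contains a $j$ with $g_i<j<\mu_i$. Then $\mu_{i+1}\geq2$, so $\maj(D)>\gap(\mu)$. Now apply Theorems \ref{hhl} and \ref{main}.
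\end{proof}

LLT polynomials are Schur positive by Grojnowski and Haiman \cite{GH}. Hence the sum in Corollary \ref{kostka} is also a coefficientwise lower bound for $\tK_{\la,\mu}(q,t)$ in all degrees. We do not use this elsewhere.

As an example, take $\mu=(4,2)$ and $\la=(3,3)$. The three tableaux
$$\begin{array}{ccc}2&4&5\\1&3&3\end{array}\qquad
\begin{array}{ccc}3&3&5\\1&2&4\end{array}\qquad
\begin{array}{ccc}3&4&5\\1&2&3\end{array}$$
have weights $qt^2$, $q^2t$ and $q^3t$. Here $\gap(\mu)=2$, and
$$\tK_{\la,\mu}(q,t)=qt^2+q^2t+q^3t+q^3+q^5.$$

\section{The proof}\label{proof}

We show that both sides of Theorem \ref{main} satisfy the same recursion. For a symmetric polynomial $f$, let
$$B_rf=\sum_{i=1}^N\frac{x_i^r\,f(tx_1,\dots,tx_{i-1},x_i,tx_{i+1},\dots,tx_N)}{\prod_{j\neq i}(1-x_j/x_i)}.$$
Up to normalization this is Jing's operator \cite{Jin}. Let $\delta=(N-1,\dots,1,0)$, and let $\pi$ be the linear map which sends $x^\beta$ to
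$$s_\beta=\det(x_i^{\beta_j+\delta_j})/\det(x_i^{\delta_j}).$$
Summing first over the permutations of $x_2,\dots,x_N$ in the definition of $\pi$ gives
\begin{equation}\label{pi}
B_rf=\pi\bigl(x_1^r\,f(x_1,tx_2,\dots,tx_N)\bigr).
\end{equation}

For a set $J=\{j_1<\dots<j_s\}$, write $h_J=h_{j_1}h_{j_2-j_1}\cdots h_{j_s-j_{s-1}}$. By convention $h_\emptyset=1$ and $\max\emptyset=0$. Define
$$R_{k,A}=\sum_{J\subseteq A}(-1)^{|A\setminus J|}\,h_J\,B_{k-\max J}.$$

\begin{lemma}\label{fillings}
Let $\nu$ be a nonempty partition, and let $E$ be any sequence of descent sets for $\nu$. If $k\geq\nu_1$ and $A\subseteq[k-\nu_1]$, then
$$F_{(k,\nu),(A,E)}=R_{k,A}\,F_{\nu,E}.$$
\end{lemma}

\begin{proof}
Put $m=\nu_1$. For $r\geq m$, let $G_r=F_{(r,\nu),(\emptyset,E)}$. We first show that $G_r=B_rF_{\nu,E}$.

In a filling counted by $G_r$, the first column is $a_1\geq\dots\geq a_r$ from bottom to top. Among these entries only $a_1,\dots,a_m$ occur in \eqref{triple}. Therefore
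$$G_r=\sum_{a_1\geq\dots\geq a_m}x_{a_1}\cdots x_{a_m}\,C(a)\,h_{r-m}(x_1,\dots,x_{a_m}),$$
where $C(a)$ is the sum over the fillings of the other columns and does not depend on $r$. For $p\geq0$ we have
$$h_p(x_1,\dots,x_c)=\sum_{i\le c}\frac{x_i^p}{\prod_{j\le c,\ j\neq i}(1-x_j/x_i)}.$$
It follows that $G_r=\sum_i\gamma_ix_i^r$ for all $r\geq m$, with rational functions $\gamma_i$ independent of $r$. These are unique, by the Vandermonde determinant.

Only $a=(N,\dots,N)$ contributes to $\gamma_N$. For this $a$ and for $u$ in the first column, \eqref{triple} equals $\chi(\sigma(v)<N)$. Hence
$$\gamma_N=\frac{F_{\nu,E}(tx_1,\dots,tx_{N-1},x_N)}{\prod_{j<N}(1-x_j/x_N)}.$$
Every $G_r$ is symmetric by Theorem \ref{hhl}. By uniqueness, $\gamma_i$ is obtained from $\gamma_N$ by exchanging $x_i$ and $x_N$. Thus $G_r=B_rF_{\nu,E}$.

Now let $J\subseteq[k-m]$, and consider the fillings whose first descent set is contained in $J$. The top $\max J$ entries of the first column do not occur in \eqref{triple}. They form independent monotone runs, with generating function $h_J$. So
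$$\sum_{A\subseteq J}F_{(k,\nu),(A,E)}=h_J\,G_{k-\max J},$$
and inclusion--exclusion gives the lemma.
\end{proof}

We turn to the tableau side. The next definition records the property which is carried through the induction.

\begin{definition}
A function $W:B(\alpha)\to\mathbb Z[t,t^{-1}]$ \emph{has level $m$} if it is constant on components and
$$W(e_0b)=t\,W(b)\qquad\text{whenever }\eps_0(b)>m.$$
We write $Z(W)=\sum_bW(b)x^b$.
\end{definition}

By Theorem \ref{crystal}, $Z(W)$ is symmetric. Call a step $b\mapsto e_ib$ \emph{$m$-admissible} if $e_i$ is classical, or if $i=0$ and $\eps_0(b)>m$. The next two lemmas are an elementary form of the perfect crystal isomorphism of \cite{KMN}. That isomorphism was applied to charge in \cite{NY}, and related Demazure crystals were applied to catabolism in \cite{BMP}.

\begin{lemma}\label{confluence}
Suppose every part of $\alpha$ is at most $m$. Then every sequence of $m$-admissible steps in $B(\alpha)$ is finite. All maximal sequences starting from a given word end at the same word, and use $e_0$ the same number of times.
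\end{lemma}

\begin{proof}
For finiteness we prove more. Let $\Lambda_i$, $i\in\mathbb Z/N$, be nonnegative integers with sum at least $m$. We claim that there is no infinite sequence of steps $b\mapsto e_ib$ in which $\eps_i(b)>\Lambda_i$ at each step. We use induction on the number of factors. Write $b=yz$, where $y$ is the first factor. Let $s\le m$ be the length of $y$, and let $n_c$ be the number of letters $c$ in $y$.

Suppose $y$ changes infinitely often. When $e_{i+1}$ acts on $y$ it increases $n_{i+1}$, and only $e_i$ decreases $n_{i+1}$. So every $e_i$ acts on $y$ infinitely often. When $e_i$ acts on $y$, we have $n_{i+1}=\eps_i(b)>\Lambda_i$ by \eqref{tensor}. Thus, once $e_i$ has acted on $y$, the inequality $n_{i+1}\geq\Lambda_i$ holds forever. Eventually it holds for all $i$. Just before the next change of $y$, one of these inequalities is strict. This gives $s>m$, a contradiction.

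So $y$ is eventually constant. From then on, by \eqref{tensor}, each step acts on $z$ and satisfies
$$\eps_i(z)>\Lambda_i':=\varphi_i(y)+\max(0,\Lambda_i-\eps_i(y)).$$
Since $\sum_i\varphi_i(y)=\sum_i\eps_i(y)=s$, we have $\sum_i\Lambda'_i\geq m$. The claim follows by induction. Taking $\Lambda_0=m$ and all other $\Lambda_i=0$ proves finiteness.

Next fix labels $i\neq j$, and consider only the admissible steps with these two labels. If $i,j\neq0$, Theorem \ref{crystal}(i) shows that all maximal sequences of such steps from $b$ end at the same word. Suppose $i=0$. Since $N\geq3$, some power $\rho^a$ carries $i,j$ to nonzero labels $i',j'$. The word $p=1^m2^m\cdots(i')^m$ has
$$\eps_{i'}(p)=\eps_{j'}(p)=\varphi_{j'}(p)=0,\qquad\varphi_{i'}(p)=m.$$
By \eqref{tensor}, our steps at $b$ correspond exactly to the steps $e_{i'},e_{j'}$ at $p\,\rho^a(b)$. So Theorem \ref{crystal}(i) applies again. In either case, the number of steps with each label is determined by the contents of the first and last words.

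Finally, we use induction on the greatest length of an admissible sequence from $b$. Suppose two maximal sequences begin with $e_i$ and $e_j$. If $i=j$, apply the inductive hypothesis to $e_ib$. Otherwise, the previous paragraph gives admissible sequences from $b$ to a common word, one through $e_ib$ and one through $e_jb$, which use $e_0$ equally often. Continue both along the same maximal sequence, and apply the inductive hypothesis to $e_ib$ and $e_jb$.
\end{proof}

For the next two lemmas, fix $m\geq1$, a composition $\beta$ with all parts at most $m$, and a function $W$ of level $m$ on $B(\beta)$. For $z\in B(\beta)$, let $c(z)$ be the number of letters of $z$ different from $1$, and put
$$V(z)=t^{c(z)}\,W(\rho z).$$
Since $\rho e_i=e_{i-1}\rho$, we have
\begin{equation}\label{V}
\begin{aligned}
V(e_iz)&=V(z)&&\text{if }2\le i<N,\\
V(e_1z)&=V(z)&&\text{if }\eps_1(z)>m,\\
V(e_0z)&=t\,V(z),
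\end{aligned}
\end{equation}
whenever the left side is defined. In the second line, $W$ gains a factor $t$ and $c$ drops by one. In the third, $W$ is unchanged and $c$ rises by one.

\begin{lemma}\label{extend}
There is a function $W^*$ of level $m$ on $B(m,\beta)$ such that $W^*(1^mz)=V(z)$ for all $z\in B(\beta)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{confluence} to $b\in B(m,\beta)$. A maximal admissible sequence from $b$ ends at a lattice word, and such a word has the form $1^mz_0$. If the sequence uses $e_0$ exactly $d$ times, define
$$W^*(b)=t^{-d}\,V(z_0).$$
This is well defined by Lemma \ref{confluence}, and so it has level $m$.

By \eqref{tensor}, every admissible step at a word $1^mz$ acts on $z$. If the step is $e_1$, then $\eps_1(z)>m$. Following a maximal sequence from $1^mz$ and using \eqref{V}, we obtain $W^*(1^mz)=V(z)$.
\end{proof}

\begin{lemma}\label{step}
Let $g\geq0$, $k=g+m$ and $A\subseteq[g]$. Write $b\in B(1^g,m,\beta)$ as $b=yaz$, where $y$ has length $g$ and $a$ has length $m$. Then
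$$W'(b)=\chi\bigl(\Asc(b)\cap[g]=A\bigr)\,W^*(az)$$
has level $k$, and $Z(W')=R_{k,A}\,Z(W)$.
\end{lemma}

\begin{proof}
A classical operator preserves $\Asc(b)$, and either fixes $az$ or acts on it. So $W'$ is constant on components. Suppose $\eps_0(b)>k$. Since $\eps_0(ya)\le k$, the operator $e_0$ acts inside $z$, so $\Asc(b)\cap[g]$ does not change. Also $\eps_0(az)\geq\eps_0(b)-g>m$. Hence $W'(e_0b)=tW'(b)$, and $W'$ has level $k$.

For $r\geq m$, let $Y_r$ be the sum of $W^*(az)x^b$ over all $b\in B(r,\beta)$, where $az$ is $b$ with its first $r-m$ letters removed. For $J\subseteq[g]$, the sum of $W^*(az)x^b$ over those $b\in B(1^g,m,\beta)$ with $\Asc(b)\cap[g]\subseteq J$ equals $h_JY_{k-\max J}$. By inclusion--exclusion, it suffices to prove that $Y_r=B_rZ(W)$.

Write $\mathrm{wt}$ for content. The function $b\mapsto W^*(az)$ is constant on the components of $B(r,\beta)$. So Theorem \ref{crystal}(ii) and Lemma \ref{extend} give
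\begin{equation}\label{lattice}
Y_r=\sum_{z:\ 1^rz\text{ lattice}}V(z)\,s_{\mathrm{wt}(1^rz)}.
\end{equation}
On the other hand $Z(W)$ is symmetric, so $\sum_zW(\rho z)x^z=Z(W)$. By \eqref{pi},
\begin{equation}\label{all}
B_rZ(W)=\sum_{z\in B(\beta)}V(z)\,s_{\mathrm{wt}(1^rz)}.
\end{equation}

We cancel the extra terms of \eqref{all} by the usual reflection. If $1^rz$ is not a lattice word, take its shortest prefix which is not a lattice word, and let $i+1$ be the last letter of that prefix. This letter is the first unmatched $i+1$ of $1^rz$. Replace the unmatched subword $(i+1)^\eps i^\varphi$, where $\eps\geq1$, by $(i+1)^{\varphi+1}i^{\eps-1}$.

The prefix does not change, so this is an involution. It exchanges entries $i$ and $i+1$ of $\mathrm{wt}(1^rz)+\delta$, and so negates $s_{\mathrm{wt}(1^rz)}$; in particular, fixed points contribute zero. The two words are joined by a chain of $e_i$-steps acting on $z$, and every word in the chain has $\eps_i\geq1$. If $i=1$, this means that $\eps_1(z)>r\geq m$ throughout. So $V(z)$ is preserved, by \eqref{V}. Thus \eqref{all} reduces to \eqref{lattice}.
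\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N\geq\max(|\mu|,3)$. For free $D$ and $b\in B(\alpha(\mu))$, let
$$W_{\mu,D}(b)=\chi\bigl(\Des_\mu(Q(b))=D\bigr)\,t^{\tstat_\mu(Q(b))}.$$
By Theorem \ref{crystal}, $Z(W_{\mu,D})$ is the right side of Theorem \ref{main}. We prove by induction on $\ell$ that $W_{\mu,D}$ has level $\mu_1$ and that $Z(W_{\mu,D})=F_{\mu,D}$.

If $\ell=1$, then $\eps_0(b)\le\mu_1$ for all $b$, so the condition on $e_0$ is vacuous. By Theorem \ref{crystal}(iii) and (iv), $Z(W_{\mu,D})$ enumerates the words with ascent set $D_1$. Reversing the order of the alphabet shows that it equals $F_{\mu,D}$.

Let $\ell\geq2$. Use the notation of Definition \ref{flat}, and write $D=(A,E)$. Every part of $\beta=\alpha(\nu)$ is at most $m=\nu_1$, and $W=W_{\nu,E}$ has level $m$ by induction. We claim that $W_{\mu,D}$ is the function $W'$ of Lemma \ref{step}.

Both functions are constant on components, so let $b=yaz$ be a lattice word, and let $T=Q(b)$. For $j\le g+1$, the letter $b_j$ is the highest row of $T$ which contains $j$. Hence $\Asc(b)\cap[g]=D_1(T)$. By the definition of $Q$, the tableau $Q(az)$ is $S$ with its entries lowered by $g$.

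Let $1^mz_0$ be the lattice word in the component of $az$. Then $Q(1^mz_0)=Q(az)$. By Theorem \ref{crystal}(iv), up to a shift of the entries,
$$r_1(z_0)=u,\qquad r_N(z_0)\cdots r_2(z_0)=v.$$
So $c(z_0)=c(T)$. Since $\rho$ turns $1$ into $N$ and lowers all other letters,
$$Q(\rho z_0)=P\bigl(r_1(z_0)\,r_N(z_0)\cdots r_2(z_0)\bigr)=T^\flat.$$
Therefore
$$W^*(az)=V(z_0)=\chi\bigl(\Des_\nu(T^\flat)=E\bigr)\,t^{c(T)+\tstat_\nu(T^\flat)},$$
which proves the claim.

By Lemma \ref{step}, $W_{\mu,D}$ has level $g+m=\mu_1$. By Lemma \ref{step}, the inductive hypothesis and Lemma \ref{fillings},
$$Z(W_{\mu,D})=R_{\mu_1,A}\,F_{\nu,E}=F_{\mu,D}.\qedhere$$
\end{proof}

\section{Extensions}\label{extensions}

Write $n(\mu)=\sum_i(i-1)\mu_i$. The identities
$$\tK_{\la,\mu}(q,t)=\tK_{\la,\mu'}(t,q)=q^{n(\mu')}t^{n(\mu)}\tK_{\la',\mu}(q^{-1},t^{-1})$$
from \cite[VI.8]{Mac} give further forms of Corollary \ref{kostka}. Our statistics determine the $\gap(\mu)+1$ highest coefficients of $\tK_{\la,\mu}$ in $q$, counted down from $q^{n(\mu')}$, as well as the lowest ones. They do the same in $t$, with $\gap(\mu')$ in place of $\gap(\mu)$.

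We now examine what happens beyond the gap. For $k\geq3$, let $\mathcal H_k$ be the $\mathbb Q(q,t)$-linear map on symmetric functions of degree $3$ defined by
$$\mathcal H_k\tH_\nu=\tH_{(k,\nu)}\qquad(\nu\vdash3).$$
At $q=0$ the $\tH_\nu$ still form a basis, so the matrix entries of $\mathcal H_k$ in the Schur basis are power series in $q$ over $\mathbb Q(t)$. The smallest difference $k-\nu_1$ which occurs here is $k-3$.

\begin{proposition}\label{sharp}
Modulo $q^{k-2}$, the operator $\mathcal H_k$ sends each Schur function to a combination of Schur functions with coefficients in $\mathbb N[q,t]$. However, the coefficient of $s_{(k,3)}$ in $\mathcal H_ks_{(1,1,1)}$ is
$$(t-1)\,q^{k-2}+O(q^{k-1}).$$
\end{proposition}

\begin{proof}
Write $|\!|A|\!|$ for the sum of the elements of $A$. By Lemma \ref{fillings},
$$\mathcal H_k\equiv\sum_{A\subseteq[k-3]}q^{|\!|A|\!|}R_{k,A}\pmod{q^{k-2}}.$$
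The indicator function of any component of $B(1,1,1)$ has level $3$, because $\eps_0\le3$ there. For such a $W$, Lemma \ref{step} and \eqref{lattice} apply with $m=3$. The resulting $W'$ is constant on components and takes values in $\mathbb N[t]$, which proves the first statement.

For the second statement we may take $N=2$, as Lemma \ref{fillings} does not use crystals. Let
$$\mathcal A=\sum_{A\subseteq[k-2]}q^{|\!|A|\!|}R_{k,A}.$$
If $\nu_1\le2$, Lemma \ref{fillings} gives $\tH_{(k,\nu)}\equiv\mathcal A\tH_\nu$ modulo $q^{k-1}$. For $\nu=(3)$ it gives
$$\tH_{(k,3)}\equiv\mathcal A\tH_{(3)}+q^{k-2}\bigl(F-(h_{k-2}B_2-B_k)h_3\bigr)\pmod{q^{k-1}},$$
where $F=F_{(k,3),(\{k-2\},\emptyset)}$.

In a filling counted by $F$, the first column has a $1$ at height $2$ and a $2$ at height $3$. Its higher entries contribute $h_{k-3}$. Summing over its bottom entry and the four possible second columns, we find
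$$F=x_1x_2\,h_{k-3}\,(h_4+t\,x_1x_2h_2).$$
By \eqref{pi}, $B_rh_3=\sum_{j=0}^3t^js_{(r+3-j,j)}$. In two variables $h_ah_b=h_{a+b}+x_1x_2h_{a-1}h_{b-1}$, and it follows that
$$F-(h_{k-2}B_2-B_k)h_3=(t^3-t^2)\,s_{(k,3)}.$$

Now expand $s_{(1,1,1)}=\sum_\nu c_\nu\tH_\nu$. At $q=0$ we have
$$t^3s_{(1,1,1)}=\tH_{(1,1,1)}-(1+t)\tH_{(2,1)}+t\,\tH_{(3)},$$
so $c_{(3)}=t^{-2}+O(q)$. Since $s_{(1,1,1)}$ vanishes in two variables, so does its image under $\mathcal A$. Hence, in two variables,
$$\mathcal H_ks_{(1,1,1)}\equiv q^{k-2}(t-1)\,s_{(k,3)}\pmod{q^{k-1}}.\qedhere$$
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} gives one answer to the question in \cite{HS} about LLT polynomials. For free descent sets, it converts the inversions of \cite{HHL} into a statistic on semistandard tableaux, which counts one pair for each stage of the algorithm and each letter of the word $v$ at that stage.

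The tableaux missing from Corollary \ref{kostka} are the standard tableaux with a descent inside one of the stretches of equal letters prescribed by $\alpha(\mu)$. Proposition \ref{sharp} shows that they cannot be accounted for by adding rows one at a time with an operator that is positive on each Schur function. In $\tH_{(k,\nu)}$, the negative term found there is cancelled by terms which come from other Schur functions in $\tH_\nu$. A complete rule of this recursive kind would have to remember more about the earlier rows than a shape.

\end{document}
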